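\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{Optimal exponents and minimax rates\\ for adapted Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the Wasserstein distance $\W_p$ controls the adapted Wasserstein distance $\AW_p$ between smooth path laws, and how well such laws can be estimated. For densities of smoothness $s>1$ that are bounded away from zero on a cube, we prove $\AW_p\lesssim\W_p^{s/(s+1)}$ for all $1\le p<\infty$. This exponent is optimal, and is $p$ times the one obtained by Acciaio, Hou and Pammer. We also find the optimal exponent for $s<1$, which depends on the number of periods. Without the lower bound on the densities, their exponent is optimal for every $p$, but it requires only weak regularity in the past variables. Finally, we identify the minimax rate under $\AW_p$ over Besov classes of densities bounded below, up to constants, for every smoothness, order, dimension and horizon. For $p=1$ the lower bound on the density is not needed.
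\end{abstract}

\section{Introduction}
\label{sec:intro}
The value of a multi-period decision problem depends on the conditional distributions of the driving process. The adapted Wasserstein distance $\AW_p$ compares processes at this level, and optimal values in hedging and multistage programming are Lipschitz with respect to it \cite{PP12,BBBE20}. The classical distance $\W_p$ lacks this property but is much easier to handle, so one would like to know when it controls $\AW_p$. Acciaio, Hou and Pammer \cite[Theorem~2.10]{AHP25} showed that compactly supported laws on $\R^{dT}$ with densities in $W^{k,1}$ satisfy
\begin{equation}\label{eq:AHP}
\AW_p^p(\mu,\nu)\lesssim\W_1^{\frac{k}{k+1}}(\mu,\nu).
\end{equation}
They also gave a weighted version for unbounded supports, and showed that the exponent is optimal when $p=1$. For densities on the cube that are bounded below and have Besov smoothness $s>k$, they obtained the estimation rate $n^{-\frac{k}{2k+dT}\frac{k}{k+1}}$ under $\AW_1$ \cite[Theorem~2.12]{AHP25}. These results raise three questions.
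\begin{enumerate}[-]
\item \emph{Regularity}: Which derivatives does \eqref{eq:AHP} really need?
\item \emph{Order}: The exponent that \eqref{eq:AHP} gives for $\AW_p$ vanishes as $p\to\infty$. Can this be avoided?
\item \emph{Statistics}: What is the best rate that any estimator can achieve?
\end{enumerate}

\paragraph*{Main Contributions}
We first prove \eqref{eq:AHP} and its weighted version for every real smoothness $s>0$, assuming regularity only in $x_1,\dots,x_{T-1}$, and only in a norm weaker than $L^1$ (Theorem~\ref{thm:general}). The measures need not have densities. Next, for $s$-smooth densities on the cube that are bounded below, we show that
\begin{equation}\label{eq:intro.theta}
\AW_p(\mu,\nu)\lesssim\W_p^{\theta}(\mu,\nu),\qquad
\theta=\frac{s}{s+1}\max\Big\{(s\wedge1)^{T-2},\frac1p\Big\},
\end{equation}
where $s=1$ is understood as Lipschitz continuity. No larger exponent is possible, and without the lower bound the optimal exponent is $\frac{s}{p(s+1)}$ (Theorems~\ref{thm:positive} and~\ref{thm:sharp}).

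We then determine the minimax rate under $\AW_p$ (Theorem~\ref{thm:minimax}). If $s\ge1$ or $p=1$, it is
\begin{equation}\label{eq:intro.rate}
n^{-\frac{s}{2s+d(T-1)}}+n^{-\frac{s+1}{2s+dT}},
\end{equation}
multiplied by $\sqrt{\log n}$ exactly when the two exponents coincide. For instance, when $d=1$, $T=2$ and $s$ is slightly above $1$, the exponent improves from $1/8$ in \cite{AHP25} to more than $1/3$. If $s<1$ and $p>1$, an error made at one date is amplified by every later kernel, and further regimes appear.

\paragraph*{Related Literature}
Eckstein and Pammer \cite{EP24} first bounded adapted distances by total variation. The sharp and weighted form of their bound in \cite{AHP25} is an input to Lemma~\ref{lem:split}. Blanchet, Larsson, Park and Wiesel \cite{BLPW24} obtained $\AW_p\lesssim\W_1^{1/(p+1)}$ for Lipschitz kernels. Our interpolation step follows the scheme of \cite{CW20,AHP25}. Coupling the kernels one date at a time is standard for Lipschitz kernels \cite{BBBW22}. In the study of Gaussian-smoothed distances \cite{LPW25,Wan26}, Wang \cite{Wan26} bounds $\AW_p$ by $\|(g-f)/f\|_{L^p(f)}$, assuming Lipschitz kernels, conditional Poincar\'e inequalities and $g\gtrsim f$. The Lipschitz case of \eqref{eq:intro.theta} could also be obtained by combining that bound with \eqref{eq:Lr} below. Our Proposition~\ref{prop:propagate} allows H\"older kernels and uses a negative norm in the current variable, which the sharp rates require. The comparison of $\W_p$ with negative norms is classical; see \cite{Pey18,NB22}.

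Upper bounds for estimation under $\AW_1$ appear in \cite{BBBW22,Hou24,AHP25}. The minimax theory for $\W_p$ is developed by Niles-Weed and Berthet \cite{NB22}. Tang and Yang \cite{TY25} give rates, up to logarithms, for smooth conditional densities under integral probability metrics. The two terms in \eqref{eq:intro.rate}, and the use of a covariate resolution that depends on the response frequency, have counterparts in their work. Park, Moon and Kim \cite{PMK26} find sharp rates for integrated Wasserstein loss with H\"older kernels, and use a multiscale prior to obtain the factor $\sqrt{\log n}$ for $\W_1$ in dimension two. Our logarithmic lower bound also uses a multiscale prior, together with the Lipschitz truncation familiar from the matching problem \cite{AST19}. These conditional losses compare kernels at the same covariate. A bicausal coupling may also move the past, and our lower bounds must account for this.

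\paragraph*{Organization of the paper}
Section~\ref{sec:main} contains the statements. Section~\ref{sec:norms} bounds $\AW_p$ by norms of $\mu-\nu$. Section~\ref{sec:compare} proves the comparison with $\W_p$ and its sharpness, and Section~\ref{sec:minimax} treats the minimax problem.

\paragraph*{Notations}
Throughout, $d\ge1$, $T\ge2$, $1\le p<\infty$, $s>0$, $m=\lfloor s\rfloor+1$ and $K=[0,1]^d$. We write $|\cdot|$ for the Euclidean norm, $|\cdot|_p$ for the $\ell^p$-norm, and $q'$ for the exponent conjugate to $q$. A path up to time $t$ is often written $(x,z)$, with past $x\in\R^{d(t-1)}$ and present $z\in\R^d$. The marginal of $\mu$ up to time $t$ is $\mu_{1:t}$, and likewise for functions. The law of the next state given the past $x$ is $\mu_x$, which is $\mu_1$ for the empty past. We identify absolutely continuous measures with their densities. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d,T,p,s$ and on the parameters $q,\alpha,A,L,c$ introduced below.

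\section{Main Results}
\label{sec:main}

\subsection{Distances and smoothness classes}
A coupling of $X\sim\mu$ and $Y\sim\nu$ is \emph{bicausal} if, for each $t$, the law of $(X_t,Y_t)$ given $(X_{1:t-1},Y_{1:t-1})$ is a coupling of $\mu_{X_{1:t-1}}$ and $\nu_{Y_{1:t-1}}$; see \cite[Proposition~5.1]{BBLZ17}.

\begin{definition}
For $\mu,\nu\in\cP_p(\R^{dT})$, the quantities $\W_p^p(\mu,\nu)$ and $\AW_p^p(\mu,\nu)$ are the infima of $\E|X-Y|_p^p$ over all couplings and over all bicausal couplings, respectively. For $\W_\infty$ we minimize the essential supremum of $|X-Y|$. For $q>0$ and laws $\rho,\rho'$ on $\R^d$, we let $\cT_q(\rho,\rho')$ be the optimal transport cost for $|z-z'|^q$.
\end{definition}

Both $\W_p$ and $\AW_p$ are metrics. On a unit cube we use the norm
\[
\|u\|_{\cB^s}=\|u\|_\infty+\sup_{y,\,h\ne0}|h|^{-s}|\Delta_h^mu(y)|,
\]
where $\Delta_h^m$ is the $m$-th difference and $y$, $y+mh$ lie in the cube. This is a norm for the Besov space $\cB^s_{\infty,\infty}$ used in \cite{AHP25}. It controls the $\alpha$-H\"older norm for $\alpha=s\wedge1$ if $s\ne1$, and for every $\alpha<1$ if $s=1$. For $0\le c<1<L$, let
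\[
\cF^s(L,c)=\{\text{probability densities $f$ on $K^T$}:\ \|f\|_{\cB^s}\le L,\ f\ge c\}.
\]

For $j\ge0$, let $\Pi_j$ be the orthogonal projection onto functions that are polynomials of degree at most $m$ on each dyadic cube of side $2^{-j}$. In dimension $N$, its kernel is $O(2^{jN})$ and vanishes unless both arguments lie in the same cube. Hence $\Pi_j$ is bounded on every $L^r$, uniformly in $j$, and acts on measures by duality. The Whitney and Bramble--Hilbert inequalities (see \cite{DP88}) give
\begin{equation}\label{eq:whitney}
\|u-\Pi_ju\|_\infty\lesssim2^{-js}\|u\|_{\cB^s},\qquad
\|u-\Pi_ju\|_r\lesssim2^{-jk}\|u\|_{W^{k,r}}\quad(k\le m).
\end{equation}
We write $P_j$ for this projection acting on the past $x$ only, and $R_j$ for it acting on the present $z$ only. Both satisfy \eqref{eq:whitney}, slice by slice.

\begin{definition}
For a finite signed measure $\eta$ on the path space, let $\|\eta\|_*$ be the supremum of $\int\phi\,d\eta$ over all Borel functions $\phi$ with $|\phi|\le1$ that are $1$-Lipschitz in $x_T$. For such $\eta$, and for a function $u$ on $K^T$, put
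\[
[\eta]_s=\sup_{j\ge0}2^{js}\|\eta-P_j\eta\|_*,\qquad
[u]_{s,r}=\sup_{j\ge0}2^{js}\|u-\Pi_ju\|_r .
\]
\end{definition}

\subsection{Estimating $\AW$-distance with $\W$-distance under partial regularity}

\begin{theorem}\label{thm:general}
Let $\mu,\nu\in\cP_p(\R^{dT})$, and assume one of the following.
\begin{enumerate}[(a)]
\item The path space is $K^T$, and $w\equiv1$.
\item $w(y)=1+|y|_p^p$, and $\E_\nu[|X_t|_p^p\mid X_{1:t-1}]\le A(1+|X_{1:t-1}|_p^p)$ for $t=2,\dots,T$.
\end{enumerate}
Let $q\ge1$, $\eta=w\cdot(\mu-\nu)$ and $M=\|w\|_{L^{q'}(\mu)}+\|w\|_{L^{q'}(\nu)}$. Then
\begin{equation}\label{eq:general}
\AW_p^p(\mu,\nu)\lesssim\|\eta\|_*\lesssim M\W_q(\mu,\nu)+[\eta]_s^{\frac1{s+1}}\big(M\W_q(\mu,\nu)\big)^{\frac s{s+1}}.
\end{equation}
\end{theorem}

If $\mu,\nu$ have densities $f,g$, then $[\eta]_k\lesssim\|wf\|_{W^{k,1}}+\|wg\|_{W^{k,1}}$ by \eqref{eq:whitney}. Up to constants, \eqref{eq:general} therefore contains the compact and the weighted estimates of \cite[Theorem~2.10]{AHP25}. It also covers singular laws, such as finite sums $\sum_if_i(x)\,dx\,\delta_{z_i}(dz)$ with smooth, compactly supported $f_i$.

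\subsection{Optimal exponents}
For densities bounded below, $\W_1$ in \eqref{eq:AHP} can be replaced by $\W_r^r$ for a suitable $r\in[1,p]$. Note that $\W_r^r\lesssim\W_1$ on the cube.

\begin{theorem}\label{thm:positive}
Let $0<c<1<L$, $\alpha\in[\frac s{s+1},1]$ and $r=\max\{p\alpha^{T-2},1\}$. Let $\mu,\nu$ have densities $f,g$ on $K^T$ with values in $[c,L]$, and let $f$ be $\alpha$-H\"older with constant $L$. Then
\[
\AW_p^p(\mu,\nu)\lesssim\big(1+[f-g]_{s,r}\big)^{\frac r{s+1}}\,\W_r^{\frac{rs}{s+1}}(\mu,\nu).
\]
In particular, if $\alpha=1$ and $k$ is a positive integer, then
\[
\AW_p(\mu,\nu)\lesssim\big(1+\|f-g\|_{W^{k,p}}\big)^{\frac1{k+1}}\,\W_p^{\frac k{k+1}}(\mu,\nu).
\]
\end{theorem}

In the next two theorems, $L_0$ is a constant depending only on $s,d,T$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item Let $c>0$. On $\cF^s(L,c)$, restricted to $L$-Lipschitz densities if $s=1$, we have $\AW_p\lesssim\W_p^\theta$ with $\theta$ as in \eqref{eq:intro.theta}.
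\item Let $L\ge L_0$. On $\cF^s(L,0)$ we have $\AW_p\lesssim\W_1^\theta$ with $\theta=\frac s{p(s+1)}$.
\end{enumerate}
In both cases, the class contains pairs with $0<\W_\infty\to0$ and $\AW_p\gtrsim\W_\infty^\theta$. Hence the exponent cannot be increased, whichever Wasserstein distance is used on the right.
\end{theorem}

\subsection{Minimax rates for $\AW_p$-distance}
Consider the minimax risk
\[
\cR_n(L,c)=\inf_{\hat\mu_n}\ \sup_{\mu\in\cF^s(L,c)}\E\,\AW_p(\mu,\hat\mu_n),
\]
where $\hat\mu_n$ ranges over all estimators based on $n\ge2$ independent paths with law $\mu$. Define
\[
\beta_t=\frac s{2s+d(t-1)},\qquad
\beta=\min\Big\{\frac{s+1}{2s+dT},\ \min_{1\le t\le T}\beta_t\max\Big\{(s\wedge1)^{T-t},\frac1p\Big\}\Big\}.
\]

\begin{theorem}\label{thm:minimax}
\begin{enumerate}[(i)]
\item If $c>0$, or if $c=0$ and $p=1$, then
\[
\cR_n(L,c)\asymp
\begin{cases}
n^{-\beta},& s(d-2)\ne d(T-1),\\
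n^{-\beta}\sqrt{\log n},& s(d-2)=d(T-1).
\end{cases}
\]
\item If $L\ge L_0$ and $p>d\beta_T$, then $\cR_n(L,0)\asymp n^{-\beta_T/p}$.
\end{enumerate}
The upper bounds also hold for $(\E\,\AW_p^p)^{1/p}$.
\end{theorem}

When $s(d-2)>d(T-1)$, the rate in (i) is the minimax rate for $\W_p$ found in \cite{NB22}, so adaptedness has no statistical cost. The condition in (ii) holds whenever $d\le2p$. We do not determine the rate in the one remaining case, where densities may vanish and $1<p\le d\beta_T$.

\begin{remark}
For $s=p=1$, the laws in our lower bound have Lipschitz kernels. Thus no estimator is uniformly faster than $n^{-1/(2+d(T-1))}$ over laws whose kernels have a given positive Lipschitz bound. For $d=1$, this shows that the rate $n^{-1/(T+1)}$ of the adapted empirical measure is optimal, a point left open in \cite[Remark~1.6]{BBBW22}.
\end{remark}

\section{Linking $\AW$-distance with non-causal norms}
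\label{sec:norms}

\subsection{Separating the last period}
We use the following result \cite[Corollary~2.7]{AHP25}. Under (a) or (b) of Theorem~\ref{thm:general}, every law $\tilde\mu$ on the path space with finite $p$-th moment satisfies
\begin{equation}\label{eq:TV}
\AW_p^p(\tilde\mu,\nu)\lesssim\int w\,d|\tilde\mu-\nu|.
\end{equation}
In case (b), we set $\nu_x=\delta_0$ on a null set, so that $\int w(x,z)\,\nu_x(dz)\le(1+A)w(x,0)$ for all $x$.

\begin{lemma}\label{lem:split}
In the setting of Theorem~\ref{thm:general},
\begin{equation}\label{eq:split}
\AW_p^p(\mu,\nu)\lesssim\int w(x,0)\,|\mu_{1:T-1}-\nu_{1:T-1}|(dx)+\int\cT_p(\mu_x,\nu_x)\,\mu_{1:T-1}(dx)\lesssim\|\eta\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde\mu(dx,dz)=\mu_{1:T-1}(dx)\,\nu_x(dz)$. Then $\int w\,d|\tilde\mu-\nu|$ is at most a constant times the first integral in \eqref{eq:split}. We couple $\mu$ and $\tilde\mu$ bicausally by keeping the past fixed and coupling the last step optimally. The cost is at most a constant times the second integral. The first inequality now follows from \eqref{eq:TV} and the triangle inequality.

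Suppose that $\phi$ is Borel, locally Lipschitz in $z$, and satisfies $|\phi|+|\nabla_z\phi|\lesssim w$. Since $|\nabla w|\lesssim w$, the function $\phi/w$ is bounded and Lipschitz in $z$. Hence
\begin{equation}\label{eq:test}
\int\phi\,d(\mu-\nu)\lesssim\|\eta\|_* .
\end{equation}
Taking $\phi(x,z)=\pm w(x,0)$, with the sign given by a Hahn decomposition of $\mu_{1:T-1}-\nu_{1:T-1}$, bounds the first integral. In particular, $\int w\,d|\tilde\mu-\nu|\lesssim\|\eta\|_*$.

The homeomorphism $H(z)=|z|^{p-1}z$ satisfies $|z-z'|^p\lesssim|H(z)-H(z')|$. By Kantorovich--Rubinstein duality, there are $1$-Lipschitz functions $\psi_x$ with $\psi_x(0)=0$ and
\[
\cT_p(\mu_x,\nu_x)\lesssim\int\psi_x\circ H\,d(\mu_x-\nu_x).
\]
They can be chosen measurably in $x$ from a countable dense family. The function $\phi(x,z)=\psi_x(H(z))$ is admissible in \eqref{eq:test}. So the second integral is at most a constant times
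\[
\int\phi\,d(\mu-\tilde\mu)=\int\phi\,d(\mu-\nu)+\int\phi\,d(\nu-\tilde\mu)\lesssim\|\eta\|_*.\qedhere
\]
\end{proof}

\subsection{Transport costs in one period}
Let $Q_0=R_0$ and $Q_j=R_j-R_{j-1}$ for $j\ge1$. These are mutually orthogonal projections. For a function $u$ on $K$ and $q>0$, put
\[
\|u\|_{[q]}=\sum_{j\ge0}2^{-jq}\|Q_ju\|_1 .
\]
We define $\|u\|_{(q)}=\|u\|_{[q]}$ if $q<1$, and
\[
\|u\|_{(q)}=\sup\Big\{\int\phi u:\ \phi\in C^1(K),\ \|\phi\|_{q'}+\|\nabla\phi\|_{q'}\le1\Big\}\qquad\text{if }q\ge1.
\]
Directly from the definitions,
\begin{equation}\label{eq:basic}
\Big|\int u\Big|\le\|u\|_{[q]}\lesssim\|u\|_1,\qquad
\Big|\int u\Big|\le\|u\|_{(q)}\lesssim\|u\|_{q\vee1}.
\end{equation}

\begin{lemma}\label{lem:one}
Let $\rho,\rho'$ be probability densities on $K$.
\begin{enumerate}[(i)]
\item $\cT_q(\rho,\rho')\lesssim\|\rho-\rho'\|_{[q]}$ for every $q>0$.
\item $\cT_q(\rho,\rho')\lesssim\|\rho-\rho'\|_{(q)}^{q\vee1}$, provided that $q\le1$ or $\rho,\rho'\gtrsim1$.
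\item If $q\ge1$, $r=q\vee2$ and $u\in L^r(K)$, then $\|u\|_{(q)}^2\lesssim\sum_j4^{-j}\|Q_ju\|_r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u=\rho-\rho'$. By \cite[Lemma~5]{FG15}, $\cT_q(\rho,\rho')\lesssim\sum_j2^{-jq}\sum_B|\int_Bu|$, where $B$ runs over the dyadic cubes of side $2^{-j}$. The inner sum is at most $\|R_ju\|_1\le\sum_{i\le j}\|Q_iu\|_1$. Exchanging the sums gives (i).

(ii) For $q<1$ this is (i), and for $q=1$ it is Kantorovich--Rubinstein duality. Let $q>1$. Since $\int u=0$, Poincar\'e's inequality gives $|\int\phi u|\lesssim\|u\|_{(q)}\|\nabla\phi\|_{q'}$. By the Hahn--Banach theorem, there is a vector field $v$ on $K$ with $\|v\|_q\lesssim\|u\|_{(q)}$ and $\int\phi u=\int\nabla\phi\cdot v$ for all $\phi\in C^1(K)$. The curve $\rho_\vartheta=\rho'+\vartheta u$, $0\le\vartheta\le1$, solves the continuity equation with velocity $v/\rho_\vartheta$. By \cite[Theorem~8.3.1]{AGS08},
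\[
\cT_q(\rho,\rho')^{1/q}\le\int_0^1\|v/\rho_\vartheta\|_{L^q(\rho_\vartheta)}\,d\vartheta\lesssim\|v\|_q .
\]

(iii) We have $\int\phi u=\sum_j\int Q_j\phi\,Q_ju$. Since $R_j$ reproduces affine functions, Whitney's inequality \cite{DP88} gives $\sum_j4^j\|Q_j\phi\|_{r'}^2\lesssim\|\phi\|_{B^1_{r',2}}^2$. For $1<r'\le2$, the space $W^{1,r'}$ embeds in $B^1_{r',2}$ \cite[Chapter~V, \S3.5]{Ste70}. As $r'\le q'$, the claim follows from the H\"older and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{Propagation through H\"older kernels}
Given $\alpha\in(0,1]$, define
\begin{equation}\label{eq:qr}
r_t=\max\{p\alpha^{T-t},1\},\qquad q_T=p,\qquad q_t=\alpha r_{t+1}\quad(t<T).
\end{equation}
Both sequences are nondecreasing in $t$, and $r_t=q_t\vee1$. The idea is to transport at time $t$ with the cost exponent $q_t$, which anticipates the amplification by the later kernels. For a function $u$ on $K^t$, put
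\[
\cN_t(u)=\Big(\int_{K^{t-1}}\|u(x,\cdot)\|_{(q_t)}^{r_t}\,dx\Big)^{1/r_t}.
\]

\begin{proposition}\label{prop:propagate}
Let $\mu,\nu$ have densities $f,g$ on $K^T$, and let $u=f-g$.
\begin{enumerate}[(i)]
\item If $0<c\le f,g\le L$ and $f$ is $\alpha$-H\"older with constant $L$, then
\[
\AW_p^p(\mu,\nu)\lesssim\cT_{q_1}(\mu_1,\nu_1)+\sum_{t=2}^T\cN_t(u_{1:t})^{r_t}\lesssim\sum_{t=1}^T\cN_t(u_{1:t})^{r_t}.
\]
\item Without further assumptions,
\[
\AW_1(\mu,\nu)\lesssim\int\|u(x,\cdot)\|_{(1)}\,dx,\qquad
\AW_p^p(\mu,\nu)\lesssim\int\|u(x,\cdot)\|_{[p]}\,dx.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We choose versions of the kernels that have densities. For $x\in K^{t-1}$,
\begin{equation}\label{eq:kernel}
f_{1:t-1}(x)\,(\mu_x-\nu_x)=u_{1:t}(x,\cdot)-u_{1:t-1}(x)\,\nu_x,\qquad
u_{1:t-1}(x)=\int u_{1:t}(x,z)\,dz.
\end{equation}

(i) The densities $\mu_x$ and $\nu_x$ take values in $[c/L,L/c]$, and $\|\mu_x-\mu_y\|_\infty\lesssim|x-y|^\alpha$. Lemma~\ref{lem:one}(ii), \eqref{eq:basic} and \eqref{eq:kernel} give, for $t\ge2$,
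\[
\cT_{q_t}(\mu_x,\nu_y)\lesssim\cT_{q_t}(\mu_x,\mu_y)+\cT_{q_t}(\mu_y,\nu_y)
\lesssim|x-y|^{q_{t-1}}+\|u_{1:t}(y,\cdot)\|_{(q_t)}^{r_t}.
\]
Build a bicausal coupling by choosing at each time $t$, measurably, an optimal coupling for $\cT_{q_t}$. Let $E_t=\E|X_t-Y_t|^{q_t}$, so that $E_1=\cT_{q_1}(\mu_1,\nu_1)$. Since $K$ is bounded, $(q_t)$ is nondecreasing and $g\le L$, we obtain
\[
E_t\lesssim\sum_{\tau<t}E_\tau+\cN_t(u_{1:t})^{r_t},\qquad t\ge2.
\]
Moreover, $\AW_p^p(\mu,\nu)\lesssim\sum_tE_t$ because $q_t\le p$. Induction on $t$ proves the first inequality. The second is Lemma~\ref{lem:one}(ii).

(ii) Let $\|\cdot\|$ denote $\|\cdot\|_{[p]}$, or $\|\cdot\|_{(1)}$ if $p=1$. By Lemma~\ref{lem:one}, \eqref{eq:basic} and \eqref{eq:kernel},
\[
|u_{1:T-1}(x)|+f_{1:T-1}(x)\,\cT_p(\mu_x,\nu_x)\lesssim\|u(x,\cdot)\|.
\]
It remains to insert this in the first inequality of \eqref{eq:split}.
\end{proof}

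\section{Linking $\AW$-distance with $\W$-distance}
\label{sec:compare}

\subsection{A smoothing operator}

\begin{lemma}\label{lem:smooth}
On $\R^N$ or $[0,1]^N$, there are linear operators $S_j$, $j\ge0$, such that $\Pi_j(\phi-S_j\phi)=0$ and
\[
|S_j\phi(y)|\lesssim\bar\phi(y),\qquad
|S_j\phi(y)-S_j\phi(y')|\lesssim2^j|y-y'|\big(\bar\phi(y)+\bar\phi(y')\big).
\]
Here $\bar\phi(y)$ is the mean of $|\phi|$ over the dyadic cube of side $2^{-j}$ that contains $y$.
\end{lemma}

\begin{proof}
Fix a nonzero, nonnegative $\chi\in C_c^\infty((0,1)^N)$. The form $\int\chi\pi\pi'$ is positive definite on polynomials of degree at most $m$. So, for $\phi$ integrable on the unit cube, there is a unique such polynomial $\pi$ for which $\chi\pi$ and $\phi$ have the same moments up to order $m$. It satisfies $\|\chi\pi\|_{C^1}\lesssim\|\phi\|_1$. Rescale this construction to each dyadic cube $B$, call the result $\phi_B$, and set $S_j\phi=\sum_B\phi_B$. Each $\phi_B$ is supported in the interior of $B$, is bounded by a multiple of $\bar\phi|_B$, and is globally Lipschitz with constant $\lesssim2^j\bar\phi|_B$. Only the cubes containing $y$ or $y'$ contribute to the difference.
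\end{proof}

We will also use the elementary inequality
\begin{equation}\label{eq:opt}
\inf_{j\ge0}\big(2^ja+2^{-js}b\big)\lesssim a+b^{\frac1{s+1}}a^{\frac s{s+1}},\qquad a,b\ge0.
\end{equation}

\subsection{Proof of the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first inequality is Lemma~\ref{lem:split}. Let $\phi$ be a test function for $\|\cdot\|_*$, and let $\phi_j$ be the result of applying $S_j$ in the past variable. Then $\phi_j$ is $O(1)$, is $O(1)$-Lipschitz in $z$, and is $O(2^j)$-Lipschitz in $x$. Since $P_j(\phi-\phi_j)=0$,
\[
\int(\phi-\phi_j)\,d\eta=\int(\phi-\phi_j)\,d(\eta-P_j\eta)\lesssim2^{-js}[\eta]_s .
\]
For a $\W_q$-optimal coupling $(X,Y)$, H\"older's inequality gives
\[
\int\phi_j\,d\eta=\E\big[(w\phi_j)(X)-(w\phi_j)(Y)\big]\lesssim2^j\,\E\big[(w(X)+w(Y))|X-Y|\big]\lesssim2^jM\W_q(\mu,\nu).
\]
We conclude by \eqref{eq:opt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
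Let $u=f-g$ and $\|\phi\|_{r'}\le1$, so that $\|\bar\phi\|_{r'}\le1$. Applying $S_j$ in all variables, we get
\[
\int(\phi-S_j\phi)\,u=\int(\phi-S_j\phi)(u-\Pi_ju)\lesssim2^{-js}[u]_{s,r}.
\]
For a $\W_r$-optimal coupling, the bound $f,g\le L$ gives
\[
\int(S_j\phi)\,u\lesssim2^j\,\E\big[|X-Y|\,(\bar\phi(X)+\bar\phi(Y))\big]\lesssim2^j\W_r(\mu,\nu).
\]
By duality, \eqref{eq:opt} and the boundedness of $\W_r$,
\begin{equation}\label{eq:Lr}
\|u\|_r\lesssim\big(1+[u]_{s,r}\big)^{\frac1{s+1}}\,\W_r^{\frac s{s+1}}(\mu,\nu).
\end{equation}
Now apply Proposition~\ref{prop:propagate}(i), noting that $r=r_2$. For $t\ge2$ we have $r_t\ge r$ and $|u|\le L$, so \eqref{eq:basic} gives $\cN_t(u_{1:t})^{r_t}\lesssim\|u\|_{r_t}^{r_t}\lesssim\|u\|_r^r$. Finally, $q_1=\alpha r\le r$ and $\alpha\ge\frac s{s+1}$, so Jensen's inequality gives
\[
\cT_{q_1}(\mu_1,\nu_1)\lesssim\W_r^{\alpha r}(\mu,\nu)\lesssim\W_r^{\frac{rs}{s+1}}(\mu,\nu).\qedhere
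\]
\end{proof}

\subsection{Sharpness of the exponents}
\label{ssec:models}
In this subsection $\alpha=s\wedge1$, and $q_t,r_t$ are as in \eqref{eq:qr}. We construct kernels for which every displacement of the past incurs the full H\"older cost.

There is a map $\Gamma:[0,1]\to\R^{N_0}$ with $|\Gamma(y)-\Gamma(y')|\asymp|y-y'|^\alpha$. For $\alpha=1$ we take the identity, and for $\alpha<1$ this is Assouad's embedding theorem \cite{Ass83}. Put $N=dTN_0+1$. Applying $\Gamma$ to each coordinate and padding with zeros gives maps $F:K^l\to\R^{N-1}$, $0\le l<T$, with
\[
|F(x)-F(y)|\asymp|x-y|^\alpha .
\]
Fix smooth probability densities $\rho_0,\dots,\rho_N$ on $K$ with disjoint compact supports. For $\xi\in\R^N$ and $\kappa>0$, let
\[
\rho^\xi=\rho_*+\kappa\sum_{l=1}^N\xi_l(\rho_l-\rho_0).
\]
We take $\rho_*=1$ in the \emph{full model}, and $\rho_*=\frac1{N+1}\sum_{l=0}^N\rho_l$ in the \emph{island model}. Only a bounded set of $\xi$ will occur. For small $\kappa$, each $\rho^\xi$ is then a probability density with $\rho^\xi\ge\rho_*/2$.

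Fix $t\in\{1,\dots,T\}$, with $t=T$ in the island model. Call $a:K^{t-1}\to\R$ \emph{admissible} if its $\cB^s$-norm and its $\alpha$-H\"older constant are at most $1$. For $t=1$ this means a constant in $[-1,1]$. Let $\mu^a$, with density $f^a$, be the law under which $X_{1:t-1}$ is uniform and, conditionally on the past,
\[
X_t\sim\rho^{(F(X_{1:t-1}),\,a(X_{1:t-1}))},\qquad
X_\tau\sim\rho^{(F(X_{\tau-1}),\,0)}\quad(\tau>t).
\]
The space $\cB^s$ is an algebra, and the components of $F$ belong to it. Hence, in the full model, $\|f^a-1\|_{\cB^s}\lesssim\kappa$, and $f^a$ is $O(\kappa)$-Lipschitz when $s\ge1$. Thus $f^a\in\cF^s(L,c)$ for small $\kappa$. In the island model, $f^a\in\cF^s(L_0,0)$ for a suitable $L_0$. Once $\kappa$ has been fixed, implicit constants may depend on it.

\begin{lemma}\label{lem:sep}
For admissible $a,b$, we have $\AW_p^p(\mu^a,\mu^b)\gtrsim\|a-b\|_1^{r_t}$ in the full model, and $\AW_p^p(\mu^a,\mu^b)\gtrsim\|a-b\|_1$ in the island model.
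\end{lemma}

\begin{proof}
Test against a Lipschitz function equal to $1$ on the support of $\rho_l$ and to $0$ on the other supports. This shows $\cT_1(\rho^\xi,\rho^\zeta)\gtrsim|\xi-\zeta|$. Using Jensen's inequality for $q\ge1$ and the boundedness of $K$ for $q<1$, we get
\[
\cT_q(\rho^\xi,\rho^\zeta)\gtrsim|\xi-\zeta|^{q\vee1}.
\]
Take any bicausal coupling, and put $E_\tau=\E|X_\tau-Y_\tau|^{q_\tau}$. For $\tau>t$, conditioning on the past gives
\[
E_\tau\gtrsim\E|F(X_{\tau-1})-F(Y_{\tau-1})|^{r_\tau}\gtrsim\E|X_{\tau-1}-Y_{\tau-1}|^{\alpha r_\tau}=E_{\tau-1}.
\]
Write $X'=X_{1:t-1}$ and $Y'=Y_{1:t-1}$. Since $b$ is $\alpha$-H\"older and $X'$ is uniform,
\[
E_t\gtrsim\E\big(|X'-Y'|^\alpha+|a(X')-b(Y')|\big)^{r_t}\ge\E|a(X')-b(X')|^{r_t}\ge\|a-b\|_1^{r_t}.
\]
The cost of the coupling is $\gtrsim E_T\gtrsim E_t$, which proves the first claim.

In the island model, every coupling of $\rho^\xi$ and $\rho^\zeta$ moves mass at least $\kappa\max_l|\xi_l-\zeta_l|$ between different supports. Hence $\cT_p(\rho^\xi,\rho^\zeta)\gtrsim|\xi-\zeta|$, and the last display holds for $t=T$ with exponent $1$ in place of $r_t$.
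\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:whitney}, the seminorms $[f-g]_{s,r}$ and $[\mu-\nu]_s$ are bounded on $\cF^s(L,0)$. The estimates follow from Theorem~\ref{thm:positive} with $\alpha=s\wedge1$, and from Theorem~\ref{thm:general}(a) with $q=1$.

For sharpness, use the full model with $t=2$ in case (i), and the island model in case (ii). Let $1/h$ be a large integer and let $x^1$ be the first scalar coordinate of the path. Take $a(x)=c_1h^s\sin(2\pi x^1/h)$, which is admissible for a small constant $c_1$. Lemma~\ref{lem:sep} gives $\AW_p^p(\mu^a,\mu^0)\gtrsim h^{sr_2}$ in case (i) and $\AW_p^p(\mu^a,\mu^0)\gtrsim h^s$ in case (ii).

Now freeze all coordinates other than $x^1$. Let $G$ be the product of $\rho_*(x_t)$ and the kernels after time $t$. It does not depend on $x^1$, because $t\ge2$. Along each such line, $f^a,f^0\ge G/2$, and $f^a-f^0$ equals $a$ times a constant of size $O(G)$. The two slices therefore have equal mass, and their primitives differ by $O(h^{s+1}G)$. So the monotone rearrangement between them moves points by $O(h^{s+1})$. Thus $\W_\infty(\mu^a,\mu^0)\lesssim h^{s+1}$, and $\AW_p\gtrsim\W_\infty^\theta$ in both cases.
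\end{proof}

\section{Minimax convergence rate of $\AW_p$-distance}
\label{sec:minimax}
We now prove Theorem~\ref{thm:minimax}. For a given $t$, write $D=d(t-1)$ and
\[
J=\Big\lfloor\frac{\log_2n}{2s+dt}\Big\rfloor,\qquad
I_j=\Big\lfloor\frac{\log_2n-jd}{2s+D}\Big\rfloor,\qquad
e_j=\begin{cases}2^{-sI_j},&0\le j\le J,\\ 2^{-sj},&j>J.\end{cases}
\]
For $j\le J$, these satisfy
\begin{equation}\label{eq:levels}
I_j\ge j,\qquad 2^{I_jD+jd}\le ne_j^2\lesssim2^{I_jD+jd},\qquad e_j\asymp(2^{jd}/n)^{\beta_t}.
\end{equation}
Let $\gamma>0$. Up to constants, the sequence $2^{-j\gamma}e_j$ is geometric on $0\le j\le J$ and decays geometrically afterwards. Hence, for $l\in\{1,2\}$,
\begin{equation}\label{eq:sum}
\Big(\sum_j(2^{-j\gamma}e_j)^l\Big)^{1/l}\asymp
\begin{cases}
n^{-\beta_t},&\gamma>d\beta_t,\\
n^{-\frac{s+\gamma}{2s+dt}}(\log n)^{1/l}=n^{-\beta_t}(\log n)^{1/l},&\gamma=d\beta_t,\\
n^{-\frac{s+\gamma}{2s+dt}},&\gamma<d\beta_t,
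\end{cases}
\end{equation}
whether the sum is over $j\le J$ or over all $j$. For $t=T$, set
\[
\sigma_n=\Big(\sum_{j\le J}4^{-j}e_j^2\Big)^{1/2}.
\]
The equality $d\beta_T=1$ means $s(d-2)=d(T-1)$, and $d\beta_T\ge1$ forces $s>1$. Therefore, with $\alpha=s\wedge1$ in \eqref{eq:qr}, the rate claimed in Theorem~\ref{thm:minimax}(i) is of the same order as
\begin{equation}\label{eq:target}
\sigma_n+\max_{1\le t\le T}n^{-r_t\beta_t/p}.
\end{equation}

\subsection{Upper bounds}
Let $\mu^n$ be the empirical measure. For each $t$, define the pilot estimator
\[
\tilde f^{\,t}=\sum_{j=0}^JP_{I_j}Q_j\,\mu^n_{1:t},
\]
where $P_i$ is the identity if $t=1$. It uses a finer resolution in the past for the low frequencies of the present.

\begin{lemma}\label{lem:pilot}
Let $f\in\cF^s(L,0)$ and fix $r\ge2$. Then $\big(\E\|Q_j(\tilde f^{\,t}-f_{1:t})\|_r^r\big)^{1/r}\lesssim e_j$ for all $j\ge0$.
\end{lemma}

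\begin{proof}
For $j>J$, the function in question is $-Q_jf_{1:t}$, which is $O(2^{-js})$ by \eqref{eq:whitney}. For $j\le J$, it equals
\[
P_{I_j}Q_j(\mu^n_{1:t}-\mu_{1:t})+Q_j(P_{I_j}f_{1:t}-f_{1:t}).
\]
The second term is $O(e_j)$ by \eqref{eq:whitney}. Put $V=2^{I_jD+jd}$. At each point, the first term is the centered mean of $n$ independent variables that are $O(V)$ and are nonzero with probability $O(1/V)$. By Rosenthal's inequality, its $r$-th absolute moment is $\lesssim(V/n)^{r/2}+(V/n)^{r-1}$. This is $\lesssim e_j^r$, since $V/n\le e_j^2\le1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:minimax}]
Let $c>0$. If $s\ne1$, take $\alpha=s\wedge1$. If $s=1$, take $\alpha\in(\frac12,1)$ with $\alpha^T\beta_{T-1}\ge\beta_T$. In all cases $\alpha>\frac s{s+1}$, and the members of $\cF^s(L,c)$ are uniformly $\alpha$-H\"older. The functional
\[
\Lambda(g)=\sum_{t=1}^T\cN_t(g_{1:t}-\tilde f^{\,t})^{r_t}
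\]
is continuous for the uniform norm. Fix a uniformly dense sequence in $\cF^s(L,c)$, and let $\hat\mu_n$ be its first element that is within $n^{-p}$ of the infimum of $\Lambda$. Proposition~\ref{prop:propagate}(i) and the triangle inequality for $\cN_t$ give
\[
\AW_p^p(\mu,\hat\mu_n)\lesssim\Lambda(f)+\Lambda(\hat\mu_n)\le2\Lambda(f)+n^{-p}.
\]
By Lemmas~\ref{lem:one}(iii) and~\ref{lem:pilot} and Minkowski's inequality,
\[
\big(\E\,\cN_t(f_{1:t}-\tilde f^{\,t})^{r_t}\big)^{1/r_t}\lesssim
\begin{cases}
\big(\sum_j4^{-j}e_j^2\big)^{1/2},&q_t\ge1,\\
\sum_j2^{-jq_t}e_j,&q_t<1.
\end{cases}
\]
The term $t=T$ of $\E\Lambda(f)$ is thus $\lesssim\sigma_n^p$. For $t<T$, apply \eqref{eq:sum} with $\gamma=q_t\wedge1$, noting that $r_t\gamma=q_t$. The $t$-th term is at most a constant times
\[
n^{-r_t\beta_t}+(\log n)^{r_t}\,n^{-\frac{sr_t+q_t}{2s+dt}}\lesssim n^{-r_t\beta_t}+n^{-r_{t+1}\beta_{t+1}},
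\]
because $sr_t+q_t\ge\alpha(s+1)r_{t+1}>sr_{t+1}$. This proves the bound \eqref{eq:target} for $s\ne1$. For $s=1$, our choice of $\alpha$ gives $r_t\beta_t\ge p\beta_T$ for all $t$, so the bound holds as well.

For $c=0$, we minimize instead $\int\|(g-\tilde f^{\,T})(x,\cdot)\|\,dx$ over $\cF^s(L,0)$, and use Proposition~\ref{prop:propagate}(ii). If $p=1$, the choice $\|\cdot\|=\|\cdot\|_{(1)}$ gives $\E\,\AW_1\lesssim\sigma_n$. If $p>d\beta_T$, the choice $\|\cdot\|=\|\cdot\|_{[p]}$ gives $\E\,\AW_p^p\lesssim\sum_j2^{-jp}e_j\lesssim n^{-\beta_T}$.
\end{proof}

\subsection{Lower bounds}
We use the following variant of Assouad's lemma; cf.\ \cite[Chapter~2]{Tsy09}.

\begin{lemma}\label{lem:assouad}
Let $(\mu_\omega)$ be laws indexed by sign vectors $\omega$ of a fixed finite length. Suppose that $\mathrm{KL}(\mu_\omega\|\mu_{\tilde\omega})\le\frac1{2n}$ whenever $\omega$ and $\tilde\omega$ differ in one sign. Then there are uniformly distributed sign vectors $\omega,\omega'$ such that $\mathbb P(\omega_i\ne\omega_i')\ge\frac14$ for every $i$, and every estimator has maximal risk at least $\frac12\E\,\AW_p(\mu_\omega,\mu_{\omega'})$ over the family.
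\end{lemma}

\begin{proof}
Draw $\omega$ uniformly, draw the sample from $\mu_\omega^{\otimes n}$, and then draw $\omega'$ from the posterior, independently of $\omega$ given the sample. The pairs (sample, $\omega$) and (sample, $\omega'$) have the same law. The risk bound therefore follows from the triangle inequality. By Pinsker's inequality and convexity, the laws of the sample given $\omega_i=1$ and given $\omega_i=-1$ differ by at most $\frac12$ on every event. So the randomized guess $\omega_i'$ of $\omega_i$ is wrong with probability at least $\frac14$.
\end{proof}

\begin{proposition}\label{prop:single}
Let $\alpha=s\wedge1$. Then $\cR_n(L,c)\gtrsim n^{-r_t\beta_t/p}$ for every $t$. If $L\ge L_0$, then also $\cR_n(L,0)\gtrsim n^{-\beta_T/p}$.
\end{proposition}

\begin{proof}
Use the models of Section~\ref{ssec:models}. Let $h=2^{-I_0}$ and
\[
a_\omega(x)=h^s\sum_{k\in\{0,\dots,1/h-1\}^D}\omega_k\,\chi(x/h-k),
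\]
where $\chi\in C_c^\infty((0,1)^D)$ is nonzero and small enough for all $a_\omega$ to be admissible. If $t=1$, there is a single sign and $\chi$ is a constant. Changing one sign affects only the kernel at time $t$. Bounding relative entropy by the $\chi^2$-divergence, we get $\mathrm{KL}\lesssim\kappa^2h^{2s+D}\lesssim\kappa^2/n$. So Lemma~\ref{lem:assouad} applies for small $\kappa$.

Let $\delta\in[0,1]$ be the proportion of signs in which $\omega$ and $\omega'$ differ. Then $\E\delta\ge\frac14$ and $\|a_\omega-a_{\omega'}\|_1\asymp h^s\delta\asymp n^{-\beta_t}\delta$. Since $r_t\le p$, Lemma~\ref{lem:sep} gives $\AW_p(\mu^{a_\omega},\mu^{a_{\omega'}})\gtrsim n^{-r_t\beta_t/p}\delta$ in the full model. In the island model it gives the lower bound $n^{-\beta_T/p}\delta$. Taking expectations proves both claims.
\end{proof}

For $s\le1$ we have $\sigma_n\asymp n^{-\beta_T}$, which is covered by Proposition~\ref{prop:single}. In view of \eqref{eq:target}, the next proposition completes the proof of Theorem~\ref{thm:minimax}.

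\begin{proposition}\label{prop:multi}
If $s>1$, then $\cR_n(L,c)\gtrsim\sigma_n$.
\end{proposition}

\begin{proof}
We take $t=T$, so that $D=d(T-1)$.

\emph{Step 1: a multiscale family.} Let $v$ be a compactly supported orthonormal wavelet of class $C^m$ \cite{Dau92}, shifted by an integer so that its support lies in $[0,\infty)$. For a large fixed $j_0$, the function $\psi(z)=\prod_{i=1}^dv(2^{j_0}z_i-1)$ is supported in $(0,1)^d$. The functions $\psi(2^jz-l)$ are mutually orthogonal. Since $\int v=0$, we can write $\psi=\partial_{z_1}\Psi$ with $\Psi$ supported in $(0,1)^d$. Fix a nonzero $\chi\in C_c^\infty((0,1)^D)$, and put
\[
\psi_{jkl}(x,z)=\chi(2^{I_j}x-k)\,\psi(2^jz-l),\qquad
f_\omega=1+\kappa\sum_{j,k,l}e_j\,\omega_{jkl}\,\psi_{jkl}.
\]
Here $0\le j\le J$, $k\in\{0,\dots,2^{I_j}-1\}^D$ and $l\in\{0,\dots,2^j-1\}^d$. Define $\Psi_{jkl}$ in the same way from $\Psi$.

For fixed $j$ the supports are disjoint, and $j\le I_j$. Hence the $j$-th layer of the sum is $O(2^{-sI_j})$, its gradient is $O(2^{(1-s)I_j})$, and its $m$-th difference with step $h$ is $O(2^{-sI_j}\min\{1,2^{I_j}|h|\}^m)$. The sequence $(I_j)$ takes each value a bounded number of times, and $1<s<m$. Summing over $j$ gives
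\[
\|f_\omega-1\|_{\cB^s}+\|\nabla f_\omega\|_\infty\lesssim\kappa .
\]
By \eqref{eq:levels}, changing one sign gives $\mathrm{KL}\lesssim\kappa^2e_j^2\,2^{-I_jD-jd}\lesssim\kappa^2/n$. We fix $\kappa$ so small that $f_\omega\in\cF^s(L,c)$ and Lemma~\ref{lem:assouad} applies, and take $\omega,\omega'$ from that lemma.

\emph{Step 2: reduction to the kernels.} Under $f_\omega$ the past is uniform, and the last kernel $f_\omega(x,\cdot)$ is Lipschitz in $x$. Put $W(x)=\cT_1(f_\omega(x,\cdot),f_{\omega'}(x,\cdot))$. For any bicausal coupling, with pasts $X'$ and $Y'$,
\[
\E\,W(X')\lesssim\E\,\cT_1\big(f_\omega(X',\cdot),f_{\omega'}(Y',\cdot)\big)+\E|X'-Y'|\le\E|X_T-Y_T|+\E|X'-Y'|.
\]
Hence $\AW_p(f_\omega,f_{\omega'})\gtrsim\int W$, and it suffices to prove $\E\int W\gtrsim\sigma_n$.

\emph{Step 3: a test function.} Let $\delta=\omega-\omega'$, $u=f_\omega-f_{\omega'}$, and
\[
U=\kappa\sum_{j,k,l}2^{-j}e_j\,\delta_{jkl}\,\Psi_{jkl},\qquad
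\phi=\sigma_n^{-1}\sum_{j,k,l}4^{-j}e_j\,\delta_{jkl}\,\psi_{jkl}.
\]
Then $u=\partial_{z_1}U$. The functions $\psi_{jkl}$ are mutually orthogonal, the sum $\sum_{k,l}\|\psi_{jkl}\|_2^2$ does not depend on $j$, and $\E\delta_{jkl}^2\ge1$. Therefore
\begin{equation}\label{eq:pair}
\E\int\phi u\gtrsim\sigma_n .
\end{equation}
At each point, at most one term per level is nonzero. Khintchine's inequality, applied separately to $\omega$ and $\omega'$, gives the pointwise bounds
\begin{equation}\label{eq:khin}
\E|U|^4\lesssim\sigma_n^4,\qquad\E|\nabla_z\phi|^4\lesssim1 .
\end{equation}

\emph{Step 4: Lipschitz truncation.} Fix $x$, $\omega$, $\omega'$, and regard $\phi,U,u$ as compactly supported functions of $z\in\R^d$. Let $G$ be the Hardy--Littlewood maximal function of $|\nabla\phi|$. Then $|\nabla\phi|\le G$ and $\|G\|_4\lesssim\|\nabla\phi\|_4$. Moreover, by \cite{Haj96},
\[
|\phi(z)-\phi(z')|\lesssim|z-z'|\,\big(G(z)+G(z')\big).
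\]
For $\lambda>0$, the restriction of $\phi$ to $\{G\le\lambda\}$ thus extends to an $O(\lambda)$-Lipschitz function $\phi_\lambda$ on $\R^d$. Almost everywhere, $\nabla(\phi-\phi_\lambda)$ vanishes on $\{G\le\lambda\}$ and is $O(G)$ elsewhere. Integrating by parts,
\begin{align*}
\int\phi u\,dz&=\int\phi_\lambda u\,dz-\int U\,\partial_{z_1}(\phi-\phi_\lambda)\,dz\\
&\lesssim\lambda W(x)+\int_{\{G>\lambda\}}|U|\,G\,dz
\lesssim\lambda W(x)+\lambda^{-2}\|U\|_4\|\nabla\phi\|_4^3 .
\end{align*}
Integrate over $x$ and take expectations. By H\"older's inequality, \eqref{eq:pair} and \eqref{eq:khin},
\[
\sigma_n\lesssim\lambda\,\E\int W+\lambda^{-2}\sigma_n,
\]
with a constant independent of $\lambda$. Choosing $\lambda$ to be a large constant gives $\E\int W\gtrsim\sigma_n$.
\end{proof}

\end{document}
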